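# Sharp volume and heat kernel fluctuations for the two-dimensional uniform spanning tree and its scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow, Croydon and Kumagai estimated the volume of balls and the heat kernel in the scaling limit of the planar uniform spanning tree up to powers of logarithms. We determine the optimal powers. They are $-3/5$ and $2/5$ for the volume, and $-10/13$ and $3/13$ for the on-diagonal heat kernel. Far from the diagonal there is no logarithmic correction. We also find the exact Hausdorff and packing gauges of the limiting tree. For the discrete tree, we obtain matching bounds on both tails of the volume of a ball, and prove the sub-Gaussian estimate for the averaged heat kernel conjectured by the same authors. The proofs rest on a coarse-graining argument based on negative association.

## 1. Introduction

The uniform spanning tree (UST) $\mathcal U$ of $\mathbb Z^2$ was constructed by Pemantle [Pe]. Its paths are loop-erased random walks, whose growth exponent is $\kappa=5/4$. Barlow and Masson [BM10, BM11] used this to estimate its volume growth and heat kernel. Barlow, Croydon and Kumagai [BCK17] then proved that $\mathcal U$ is tight under rescaling as a measured, rooted spatial tree, and studied the limits. Using work of Lawler and Viklund, Holden and Sun [HS, Theorem 1.1 and Remark 1.2] strengthened tightness to convergence in law:
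$$(\mathcal U,\delta^{\kappa}d,\delta^2\mu_{\mathcal U},\delta\phi_{\mathcal U},0)\longrightarrow(\mathcal T,d_{\mathcal T},\mu,\phi,\rho),\qquad\delta\to0.\tag{1.1}$$
Here $d$ is the graph metric of $\mathcal U$, $\mu_{\mathcal U}$ is counting measure, and $\phi_{\mathcal U}$ is the inclusion into $\mathbb R^2$. This paper gives the optimal form of the quantitative assertions in the main theorems of [BCK17].

We write $\mathbf P$ for the law of either tree. Closed intrinsic balls are denoted by $B(x,r)$ and $B_{\mathcal T}(x,r)$, and their volumes by $V(x,r)=|B(x,r)|$ and $V_{\mathcal T}(x,r)=\mu(B_{\mathcal T}(x,r))$. For small $r$ set
$$\ell_1(r)=\log r^{-1},\qquad \ell_2(r)=\log\log r^{-1},$$
$$h_-(r)=r^{8/5}\ell_2(r)^{-3/5},\qquad h_+(r)=r^{8/5}\ell_2(r)^{2/5}.$$
The notation $f\asymp g$ means that $f/g$ lies between two deterministic positive constants.

Theorem 1.3 of [BCK17] places $r^{-8/5}V_{\mathcal T}(x,r)$ between multiples of $\ell_1^{-80}$ and $\ell_1^{80}$, locally uniformly in $x$, and between multiples of $\ell_2^{-9}$ and $\ell_2^{3}$ at the root. It also gives the Hausdorff dimension $8/5$. Our first result is the sharp version of these statements.

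**Theorem 1.1.** *There are deterministic $\xi_-,\xi_+\in(0,\infty)$ such that the following hold almost surely.*

*(a) For every $R>0$ and all sufficiently small $r$,*
$$\inf_{x\in B_{\mathcal T}(\rho,R)}V_{\mathcal T}(x,r)\asymp r^{8/5}\ell_1(r)^{-3/5},\qquad \sup_{x\in B_{\mathcal T}(\rho,R)}V_{\mathcal T}(x,r)\asymp r^{8/5}\ell_1(r)^{2/5}.$$

*(b)*
$$\liminf_{r\to0}\frac{V_{\mathcal T}(\rho,r)}{h_-(r)}=\xi_-,\qquad \limsup_{r\to0}\frac{V_{\mathcal T}(\rho,r)}{h_+(r)}=\xi_+.$$

*(c) The Hausdorff measure with gauge $h_+$ and the packing measure with gauge $h_-$ satisfy $\mathcal H^{h_+}(A)\asymp\mu(A)\asymp\mathcal P^{h_-}(A)$ for all Borel sets $A\subseteq\mathcal T$.*

These powers come from the next theorem. Upper bounds with exponents $1/3$ and $1/9$, in place of $5/2$ and $5/3$, were proved in [BM11].

**Theorem 1.2.** *For $r,\lambda\ge1$,*
$$e^{-C\lambda^{5/2}}\le \mathbf P\big(V(0,r)\ge\lambda r^{8/5}\big)\le Ce^{-c\lambda^{5/2}},$$
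$$e^{-C\lambda^{5/3}}\le \mathbf P\big(V(0,r)\le\lambda^{-1} r^{8/5}\big)\le Ce^{-c\lambda^{5/3}},$$
*where the lower bounds require $\lambda\le cr^{2/5}$ and $\lambda\le cr^{3/5}$ respectively. The same bounds hold for $V_{\mathcal T}(\rho,r)$, for all $r>0$ and $\lambda\ge1$.*

Since $r\le V(0,r)\le Cr^2$, these ranges of $\lambda$ are the largest possible, up to constants.

Let $p^{\mathcal T}_t$ be the transition density, with respect to $\mu$, of Brownian motion on $\mathcal T$. Theorems 1.4(c) and 7.2 of [BCK17] bound it up to unspecified powers of logarithms. Put
$$H_t(x)=t^{8/13}p^{\mathcal T}_t(x,x),\qquad \Phi_t(x,y)=\big(d_{\mathcal T}(x,y)^{13/5}/t\big)^{5/8}.$$

**Theorem 1.3.** *Almost surely, the following hold for every $R>0$.*

*(a) For all small $t$, $\sup_{x\in B_{\mathcal T}(\rho,R)}H_t(x)\asymp\ell_1(t)^{3/13}$. Moreover, $\limsup_{t\to0}H_t(\rho)/\ell_2(t)^{3/13}\asymp1$.*

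*(b)*
$$\liminf_{t\to0}\frac{\log\inf_{x\in B_{\mathcal T}(\rho,R)}H_t(x)}{\log\ell_1(t)}=\liminf_{t\to0}\frac{\log H_t(\rho)}{\log\ell_2(t)}=-\frac{10}{13}.$$

*(c) For all small $t$ and all $x,y\in B_{\mathcal T}(\rho,R)$ with $\Phi_t(x,y)\ge C\ell_1(t)$,*
$$-\log p_t^{\mathcal T}(x,y)\asymp\Phi_t(x,y).$$

Finally, let $X$ be discrete-time simple random walk on $\mathcal U$. Set $p_n(x,y)=P_x(X_n=y)/\deg y$ and $\tilde p_n=(p_n+p_{n+1})/2$. We write $|x|$ for the supremum norm.

**Theorem 1.4.** *For $x=(x_1,x_2)\in\mathbb Z^2$ and $n\ge1\vee(|x_1|+|x_2|)$,*
$$cn^{-8/13}\exp\Big\{-C\Big(\frac{|x|^{13/4}}n\Big)^{4/9}\Big\}\le\mathbf E\,\tilde p_n(0,x)\le Cn^{-8/13}\exp\Big\{-c\Big(\frac{|x|^{13/4}}n\Big)^{4/9}\Big\}.$$

The lower bound is [BCK21, Theorem 1.4]. That paper proves an upper bound with an unspecified exponent, and its Remark 1.5 conjectures that $4/9$ is correct. We prove the upper bound.

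The paper [BCK21] is also the closest earlier work on fluctuations. By forcing Wilson's algorithm to follow prescribed curves, it exhibits log-logarithmic fluctuations for $\mathcal U$. The powers there are $1/5$ and $-3/5$ for the volume, and $-1/13$ and some $\beta>0$ for the heat kernel, without matching bounds. We borrow that method, and in particular the use of a spiral. For counterparts of Theorem 1.1 for continuum random trees, see [Cr08, DL, Du]. The analogue of Theorem 1.4 for high-dimensional loop-erased walk is in [CSW].

**Remark 1.5.** (i) Theorem 1.3(b) identifies the power of the logarithm only. We do not determine this lower envelope up to a constant factor.

(ii) The proof of Theorem 1.1(b) also applies to $V(0,r)$ as $r\to\infty$. In particular, $\liminf_{r\to\infty}r^{-8/5}(\log\log r)^{3/5}V(0,r)$ is positive and finite. Theorem 1.1 in the arXiv version of [BCK21] states that this quantity is zero. That statement holds with any power smaller than $3/5$, but Theorem 1.2 excludes it at the endpoint.

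The main idea is that a square can be atypical in only two ways that matter here. It may contain a short crossing, which is an increasing event, or a ball of small volume, which is a decreasing event. Negative association therefore gives a Peierls bound for atypical squares, despite the long-range dependence of $\mathcal U$. A related decoupling of crossing events appears in [ABNW].

Section 2 develops this coarse graining. Theorems 1.2, 1.1 and 1.4 are proved in Sections 3, 4 and 5 respectively. Section 6 constructs trees on which the walk spreads unusually fast, and Section 7 proves Theorem 1.3. The letters $c,C$ denote deterministic positive constants whose values may vary.

## 2. UST estimates

Let $\Lambda(x,r)=\{y\in\mathbb Z^2:|y-x|\le r\}$ and $\Lambda(r)=\Lambda(0,r)$. Paths are self-avoiding. We write $\gamma(x,y)$ for the path of $\mathcal U$ from $x$ to $y$, and $\gamma(x,F)$ for the path from $x$ to a subtree $F$. We use the following known facts.

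**(F1)** [Wi] Let $F$ be a finite tree. Given $F\subseteq\mathcal U$, the path $\gamma(x,F)$ is distributed as the loop erasure of a simple random walk from $x$ stopped on hitting $F$.

**(F2)** (Negative association [FM, Ly].) Suppose $f_1,\dots,f_n\ge0$ depend on disjoint finite sets of edges, and are all increasing or all decreasing. Then $\mathbf E\prod f_i\le\prod\mathbf Ef_i$.

**(F3)** [BCK17, Theorem 2.1(a)] For $r,\lambda\ge1$, the inclusions $B(0,\lambda^{-1}r^\kappa)\subseteq\Lambda(r)\subseteq B(0,\lambda r^\kappa)$ hold with probability at least $1-C\lambda^{-1/5}$.

**(F4)** [BCK17, Propositions 2.8 and 2.10] Let $\eta>0$. For all sufficiently small $a$ there is $b>0$ such that, for every $m\ge1$, the following holds with probability at least $1-\eta$. All $x,y\in\Lambda(3m)$ with $|x-y|\ge m$ satisfy $d(x,y)>10am^\kappa$, and all $x\in\Lambda(3m)$ satisfy $V(x,am^\kappa)\ge bm^2$. (For bounded $m$, the volume bound follows from $V\ge1$.)

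**(F5)** [BCK17, Lemma 2.3] Let $F$ be a finite tree passing within $\eta L$ of every point of $\Lambda(L)$, where $\eta\le1/2$. Given $F\subseteq\mathcal U$, with probability at least $1-C\exp(-c\eta^{-1/3})$, every $\gamma(x,F)$ with $x\in\Lambda(L/4)$ has diameter at most $C\eta^{1/2}L$ and length at most $C(\eta^{1/2}L)^\kappa$.

For $m$ a power of $2$, an *$m$-square* is a set $Q=mz+\{0,\dots,m-1\}^2$ with $z\in\mathbb Z^2$. Let $Q'$ and $Q''$ be its neighbourhoods of radius $m$ and $2m$. Given $a,b\in(0,1/20)$, put $s=s(m)=am^\kappa$. Call $Q$ *good* if, in the subgraph of $\mathcal U$ induced on $Q''$, every $x\in Q'$ satisfies:

- **(G1)** all vertices $y$ within graph distance $10s$ of $x$ have $|y-x|<m$;
- **(G2)** at least $bm^2$ vertices are within graph distance $s$ of $x$.

Otherwise $Q$ is *bad*. Under (G1), these balls coincide with the corresponding balls of $\mathcal U$. Every $1$-square is good.

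**Lemma 2.1.** *For each $\varepsilon>0$ one can choose $a,b$ so that, for all $m$ and $n$, any $n$ distinct $m$-squares are all bad with probability at most $\varepsilon^n$.*

*Proof.* By (F4), we can make each of (G1) and (G2) fail with probability at most $\eta$. The failure of (G1) is increasing, and the failure of (G2) is decreasing. Among $n$ bad squares, at least $n/50$ fail the same condition and have the same $z$ modulo $5$. Their sets $Q''$ are disjoint. By (F2), the probability is at most $2^{n+1}\eta^{n/50}$. Take $\eta$ small. ∎

An *animal* is a finite set of $m$-squares connected through their sides. At most $16^n$ animals of size $n$ contain a given square. Once a root of $\mathcal U$ is chosen, call a vertex *deep* if it has a descendant at distance greater than $2s(m)$.

**Proposition 2.2.** *One can fix $a,b$ so that the following holds. For $m$ a power of $2$ and $M\ge40$, there is an event $G(m,M)$ of probability at least $1-e^{-M}$ on which every animal of size $n\ge M$ meeting $\Lambda(e^Mm)$ satisfies:*

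*(a) at least $n/2$ of its squares are good;*

*(b) for any choice of root, it contains at most $Cnm^\kappa$ deep vertices.*

*Proof.* Fix an animal of size $n$. Part (a) fails with probability at most $2^n\varepsilon^{n/2}$.

Let $\mathcal B_0$ be the set of its bad squares, and let $\mathcal B_{j+1}$ be the set of bad dyadic children of members of $\mathcal B_j$. We require that
$$|\mathcal B_j|\le2^jn\quad\text{for all }j.\tag{2.1}$$
If this first fails at $j\ge1$, the number of possibilities for $(\mathcal B_0,\dots,\mathcal B_j)$ is at most $2^n\prod_{i<j}2^{4\cdot2^in}\le16^{2^jn}$. By Lemma 2.1 applied to $\mathcal B_j$, each has probability at most $\varepsilon^{2^jn}$. So (a) or (2.1) fails for some relevant animal with probability at most
$$16e^{2M}\sum_{n\ge M}16^n\Big(2^n\varepsilon^{n/2}+\sum_{j\ge1}(16\varepsilon)^{2^jn}\Big).$$
This is at most $e^{-M}$ for a small absolute $\varepsilon$. Let $G(m,M)$ be the complementary event.

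To deduce (b), consider a good $m'$-square $Q$ with $m'\le m$, and put $s'=s(m')$. Let $P$ be a maximal subset of $Q'$ whose mutual $d$-distances exceed $2s'$. The balls of radius $s'$ about its points are disjoint subsets of $Q''$, so $|P|\le25/b$.

A deep vertex $z\in Q$ has a descendant $z'$ at distance $\lfloor2s'\rfloor+1$. This distance is either $1$ or at most $4s'$, so $z'\in Q'$. Some $p\in P$ is within $2s'$ of $z'$, and then $z$ is an ancestor of $p$ at distance at most $4s'+1$. Hence $Q$ contains at most $C(m')^\kappa$ deep vertices.

The animal is partitioned by its maximal good dyadic squares of side at most $m$. By (2.1), at most $2^{j+1}n$ of them have side $2^{-j}m$. Since $\kappa>1$, we have $\sum_j2^{j+1}n(2^{-j}m)^\kappa\le Cnm^\kappa$. ∎

**Corollary 2.3.** *On $G(m,M)$, let $\pi$ be a path of $\mathcal U$ that starts in $\Lambda(e^Mm)$ and meets exactly $n$ of the $m$-squares.*

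*(a) The length of $\pi$ is at most $C(n\vee M)m^\kappa$.*

*(b) If $n\ge M$, then $\pi$ contains at least $n/8$ vertices $x_i$, at mutual $d$-distances greater than $10s$, with $V(x_i,s)\ge bm^2$. In particular, its length is at least $cnm^\kappa$.*

*Proof.* For (a), root $\mathcal U$ at the start of $\pi$. All but at most $2s+1$ vertices of $\pi$ are deep. Apply Proposition 2.2(b), enlarging the animal if $n<M$. For (b), choose at least $n/8$ good squares met by $\pi$ with the same $z$ modulo $2$, and take a vertex of $\pi$ in each. ∎

**Corollary 2.4.** *Let $r>0$ and $M\ge1$. With probability at least $1-Ce^{-M}$, every $x\in\Lambda(e^{M/2}r^{4/5})$ satisfies*
$$B(x,r)\subseteq\Lambda(x,CM^{1/5}r^{4/5}),\qquad V(x,r)\ge cM^{-3/5}r^{8/5}.$$

*Proof.* We may assume that $M$ is large. If $r/M$ is bounded, the claims follow from $B(x,r)\subseteq\Lambda(x,r)$ and $V(x,r)\ge r$. Otherwise we use $G(m,M)$ for two values $m\asymp(r/M)^{4/5}$.

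A path from $x$ that leaves $\Lambda(x,Mm)$ meets at least $M$ squares, so its length is at least $cMm^\kappa$. Choosing $m$ so that this exceeds $r$ gives the inclusion.

Next choose $m$ so that $Mm^\kappa$ is a small multiple of $r$. By Corollary 2.3(a), a path of length $\lfloor r/2\rfloor$ from $x$ meets at least $M$ squares. Part (b) then gives $V(x,r)\ge bMm^2/8$. ∎

## 3. Tails of the volume

The discrete upper bounds in Theorem 1.2 follow from Corollary 2.4, with $M$ a small multiple of $\lambda^{5/2}$ or $\lambda^{5/3}$. For the lower bounds we steer Wilson's algorithm.

By (F3), there is $c_0\in(0,1)$ such that, for all $m\ge1$, with probability at least $1/2$ the path $\gamma(0,(\lfloor c_0m\rfloor,0))$ lies in $\Lambda(m)$ and has length at most $m^\kappa$. We call such a path a *seed of size $m$*. The *tube of width $m$* around a polygonal curve from $x$ to $y$ consists of the vertices within $m$ of the curve or within $2m$ of $y$.

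For a finite tree $F$ and a finite family $\mathcal S$ of paths, (F2) gives
$$\mathbf P(\mathcal U\text{ contains a member of }\mathcal S\text{ edge-disjoint from }F\mid F\subseteq\mathcal U)\le\mathbf P(\mathcal U\text{ contains a member of }\mathcal S).\tag{3.1}$$

**Lemma 3.1.** *Let $m,N\ge1$, and let $\Gamma$ be a polygonal curve from $x$ to $y$ whose length in the supremum norm is at most $Nm$. Let $F$ be a finite tree of diameter at least $\lfloor c_0m\rfloor$ that meets $\Lambda(y,m)$. Condition on $F\subseteq\mathcal U$.*

*(a) With probability at least $e^{-CN}$, the path $\gamma(x,F)$ lies in the tube of width $m$ around $\Gamma$.*

*(b) Suppose $\Gamma$ is a segment and $|x-y|=Nm$. With probability at least $e^{-CN}$, the path also has length at most $CNm^\kappa$, and each subpath whose ends are at least $Nm/4$ apart has length at least $cNm^\kappa$.*

*Proof.* (a) A random walk can follow $\Gamma$ to the vicinity of $F\cap\Lambda(y,m)$ in $O(N)$ moves of size comparable to $m$. Each move succeeds within the tube with probability at least $c$. By Beurling's estimate [La, Section 2.5], the walk then hits $F$ before leaving $\Lambda(y,2m)$ with probability at least $c$. Now use (F1).

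(b) Translate so that $y=0$. Let $\mathcal S$ be the family of paths in the tube that violate one of the two length conditions. Apply Corollary 2.3(a), with squares of side comparable to $m$, and Corollary 2.4, in both cases with $M=AN$. If the constants in the length conditions are suitably chosen in terms of $A$, the right side of (3.1) is at most $Ce^{-AN}$. For a large constant $A$, this is less than half the bound in (a). ∎

*Proof of Theorem 1.2.* **Large volume.** Let $M=4^J$ be large and let $L\ge M$ be a power of $2$. For $0\le j\le J$ put
$$Z_j=\Lambda(L)\cap2^{-j}L\mathbb Z^2,\qquad N_j=1\vee8^{-j}M,\qquad m_j=2^{-j}L/N_j\ge1,$$
and let $Z_{-1}=\{0\}$. Begin with a seed of size $m_0$. For $j=0,\dots,J$, attach each $x\in Z_j\setminus Z_{j-1}$ by Lemma 3.1(b), aiming at a point $y\in Z_{j-1}$ with $|x-y|=2^{-j}L$ and using width $m_j$. All steps succeed with probability at least
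$$\tfrac12\exp\Big(-C\sum_{j\le J}4^jN_j\Big)\ge e^{-CM}.$$

At level $j$, process the points in $49$ rounds, according to their class modulo $7\cdot2^{-j}L$. The tubes in one round are disjoint. Level $j$ therefore increases the largest $d$-distance from $0$ by at most
$$49CN_jm_j^\kappa=49C(2^{-j}L)^\kappa N_j^{-1/4}\le C2^{-j/2}L^\kappa M^{-1/4}.$$
By (F5) with $\eta=M^{-1/2}$, with conditional probability at least $1/2$, every point of $\Lambda(L/4)$ is within $d$-distance $CL^\kappa M^{-5/16}$ of the resulting tree. Thus
$$\mathbf P\big(\Lambda(L/4)\subseteq B(0,CL^\kappa M^{-1/4})\big)\ge e^{-CM}.$$
Take $M$ to be a large multiple of $\lambda^{5/2}$, and take $L$ maximal subject to $CL^\kappa M^{-1/4}\le r$. Then $L^2\asymp M^{2/5}r^{8/5}$. The condition $L\ge M$ holds when $\lambda\le cr^{2/5}$.

**Small volume.** Let $k,m$ be large integers and $L=10km$. Let $\Gamma$ be a square spiral that fills $\Lambda(L)$, has consecutive turns $10m$ apart, and ends at $0$. Start with a seed of size $m$ and apply Lemma 3.1(a). With probability at least $e^{-Ck^2}$ we obtain a tree $F$ inside the tube that joins its two ends. This tree passes within $Cm$ of every point of $\Lambda(L)$.

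By (F5), with conditional probability at least $1/2$, each $z$ with $|z|=\lfloor L/4\rfloor$ attaches to $F$ outside $\Lambda(L/8)$. Choose $M=Ck^2$ so that the whole construction has probability at least $2e^{-M}$.

On this event, each such $\gamma(0,z)$ runs along at least $ck$ horizontal sides of the spiral of length at least $cL$. For $m'\le m$, it therefore meets at least $ck^2m/m'$ of the $m'$-squares. Choose $m'\asymp m$ so that this number is at least $M$. On $G(m',M)$, Corollary 2.3(b) gives $d(0,z)>ck^2m^\kappa$ for all these $z$. Hence
$$\mathbf P\big(V(0,ck^2m^\kappa)\le L^2\big)\ge e^{-M}.$$
Take $k$ to be a large multiple of $\lambda^{5/6}$, and take $m$ minimal subject to $ck^2m^\kappa\ge r$. Then $L^2\asymp k^{-6/5}r^{8/5}$, and $m$ is large when $\lambda\le cr^{3/5}$.

The bounds for $\mathcal T$ follow from (1.1). ∎

## 4. Properties of the limit measure

From now on $\delta\to0$ along powers of $2$. By Skorokhod's theorem, we may suppose that (1.1) holds almost surely. We embed the rescaled trees and $\mathcal T$ isometrically in a common space so that roots, balls and measures converge. If $x_\delta\to x$ there, then $\delta x_\delta\to\phi(x)$, and $\delta^2V(x_\delta,\delta^{-\kappa}r)\to V_{\mathcal T}(x,r)$ at continuity points $r$.

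By Corollary 2.4 at radius $2e^{M/2}r$, the ball $B(0,2e^{M/2}r)$ lies in $\Lambda(e^{M/2}(r/2)^{4/5})$ outside an event of probability $Ce^{-M}$. Apply the corollary again at radii $r/2$ and $2r$, and pass to the limit. With probability at least $1-Ce^{-M}$,
$$cM^{-3/5}\le r^{-8/5}V_{\mathcal T}(x,r)\le CM^{2/5}\quad\text{for all }x\in B_{\mathcal T}(\rho,e^{M/2}r).$$
Take $M=3\ell_i(r)$ and use Borel–Cantelli along dyadic radii. Almost surely, for all small $r$,
$$c\,\ell_i(r)^{-3/5}\le r^{-8/5}V_{\mathcal T}(x,r)\le C\ell_i(r)^{2/5}.\tag{4.1}$$
This holds with $i=1$ when $d_{\mathcal T}(\rho,x)\le r^{-1/3}$, and with $i=2$ when $d_{\mathcal T}(\rho,x)\le r\ell_1(r)$.

*Proof of Theorem 1.1(a).* By (4.1), it remains to find exceptional points. Choose $n\asymp r^{-1/2}$ points $x_i\in\Lambda(r^{1/4}/\delta)$ such that the boxes $\Lambda(x_i,r^{1/2}/\delta)$ are disjoint. Let $V_i$ be $\delta^2$ times the volume of the ball of radius $\delta^{-\kappa}r$ about $x_i$, computed in the restriction of $\mathcal U$ to its box.

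By Corollary 2.4, this ball differs from the true ball with probability at most $C\exp(-cr^{-3/2})$. Theorem 1.2 then shows that, for suitable constants, small $r$ and small $\delta$, each of the events
$$\{V_i\ge cr^{8/5}\ell_1(r)^{2/5}\},\qquad\{V_i\le Cr^{8/5}\ell_1(r)^{-3/5}\}$$
has probability at least $r^{1/4}$. Each $V_i$ is increasing. By (F2), the probability that either kind of event occurs for no $i$ is at most $2(1-r^{1/4})^n$.

By (F3), all the $x_i$ lie in $B(0,\delta^{-\kappa}R/2)$ outside an event of probability $C_Rr^{1/16}$. These errors are summable over dyadic $r$. Let $\delta\to0$, and conclude by Borel–Cantelli and monotonicity in $r$. ∎

Negative association also replaces independence between scales. Let
$$I_k=[2^{-(k+1)^2},2^{-k^2}],\qquad I_k^+=I_{k-1}\cup I_k\cup I_{k+1}.$$
Let $W(r)=V_{\mathcal T}(\rho,r)/h(r)$, where $h$ is $h_+$ or $h_-$.

**Lemma 4.1.** *Let $0<u<u'$, let $K$ be sufficiently large, and let $\mathcal K$ be a finite set of integers $k\ge K$ of equal parity. Then*
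$$\mathbf P(W\le u\text{ on }I_k^+\text{ for all }k\in\mathcal K)\le\prod_{k\in\mathcal K}\mathbf P(W\le u'\text{ on }I_k)+C2^{-K/10},$$
$$\mathbf P(W\ge u'\text{ on }I_k^+\text{ for all }k\in\mathcal K)\le\prod_{k\in\mathcal K}\mathbf P(W\ge u\text{ on }I_k)+C2^{-K/10}.$$

*Proof.* Define $a_k<b_k$ by $(\delta a_k)^\kappa=2^{-(k+1)^2-k}$ and $(\delta b_k)^\kappa=2^{-k^2+k}$. Note that $b_{k+2}<a_k$.

Let $V_k(r)$ count the vertices joined to $\Lambda(a_k)$ by a path of $\mathcal U$ in $\Lambda(b_k)$ of length at most $r$. It is an increasing function of those edges of $\Lambda(b_k)$ that are not contained in $\Lambda(a_k)$. These edge sets are disjoint for $k\in\mathcal K$.

Put $I_k'=[\frac12\min I_k,2\max I_k]$. By (F3), outside an event of probability $C2^{-k/10}$, we have $\Lambda(a_k)\subseteq B(0,2^{k/2}a_k^\kappa)$ and $B(0,2^{1-k}b_k^\kappa)\subseteq\Lambda(b_k)$. These inclusions give
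$$V(0,r)\le V_k(r)\le V\big(0,(1+2^{1-k/2})r\big),\qquad r\in\delta^{-\kappa}I_k'.\tag{4.2}$$

Let $A_k$ be the event that $\delta^2V_k(\delta^{-\kappa}r)\le\frac12(u+u')h(r)$ for all $r\in I_k'$. By (4.2) and the regular variation of $h$, the first probability in the lemma is at most $\liminf_\delta\mathbf P(\bigcap A_k)+C2^{-K/10}$. Similarly,
$$\limsup_\delta\mathbf P(A_k)\le\mathbf P(W\le u'\text{ on }I_k)+C2^{-k/10}.$$
Now apply (F2). For the second bound, reverse the inequality defining $A_k$. ∎

*Proof of Theorem 1.1(b).* Take $h=h_+$, and let $\xi_+$ be the infimum of those $u$ for which
$$\sum_k\mathbf P\big(\sup\nolimits_{I_k}W>u\big)<\infty.$$
The interval $I_k$ spans $2k+1$ dyadic scales. By Theorem 1.2, the $k$th term is at most $Ck^{-2}$ when $u$ is large. When $u$ is small, it is at least $k^{-1/2}$ for large $k$. Hence $0<\xi_+<\infty$, and Borel–Cantelli gives $\limsup W\le\xi_+$.

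If $u<u'<\xi_+$, the series for $u'$ diverges along the even or the odd integers. Lemma 4.1, with $K\to\infty$, shows that $\mathbf P(W\le u\text{ on }(0,r_0])=0$ for every small $r_0$. Thus $\limsup W=\xi_+$. The lower limit is treated in the same way, using $h_-$ and the second bound of the lemma. ∎

*Proof of Theorem 1.1(c).* We follow the usual density method, as in [DL, Du]. First, for measurable $F\ge0$ and bounded Borel $A\subseteq\mathbb R^2$,
$$\mathbf E\int_{\phi^{-1}(A)}F(V_{\mathcal T}(x,\cdot))\,\mu(dx)=\mathrm{Leb}(A)\,\mathbf EF(V_{\mathcal T}(\rho,\cdot)).\tag{4.3}$$
Indeed, the discrete version is translation invariance. Fatou's lemma yields "$\le$" for continuous test functions, and hence for all measurable ones. Equality follows because $\mu\circ\phi^{-1}$ is Lebesgue measure [BCK17, Lemma 5.2]. In particular, part (b) holds at $\mu$-almost every point.

The density theorems [Ed, Section 1.5] state the following for a doubling gauge $h$ and a Borel set $A$.

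- If $\limsup_{r\to0} V_{\mathcal T}(x,r)/h(r)\le u$ on $A$, then $\mathcal H^h(A)\ge c\mu(A)/u$.
- If this upper limit is at least $u$ on $A$, then $\mathcal H^h(A)\le C\mu(A)/u$.
- If the lower limit is at most $u$ on $A$, then $\mathcal P^h(A)\ge c\mu(A)/u$.

They give both lower bounds in (c). For the upper bounds we work in $B_{\mathcal T}(\rho,R)$, and write $\mu'$ for the restriction of $\mu$ to $B_{\mathcal T}(\rho,R+1)$.

*Hausdorff measure.* Put $\varepsilon_K=2^{-(2K+2)^2}$ and
$$N_K=\{x:V_{\mathcal T}(x,r)\le uh_+(r)\text{ for all }r\in[\varepsilon_K,2^{-(K-1)^2}]\}.$$
For small $u$, Lemma 4.1 with the even integers in $[K,2K]$ gives $\mathbf P(\rho\in N_K)\le Ce^{-c\sqrt K}$. By (4.3), $K^2\mu'(N_K)\to0$ almost surely.

Fix $r_0$. Let $N$ consist of the $x\in B_{\mathcal T}(\rho,R)$ with $V_{\mathcal T}(x,r)\le uh_+(r)/4$ for all $r\le r_0$. For large $K$, every ball of radius $\varepsilon_K$ centred in $N$ lies in $N_K$. By (4.1), it has volume at least $c\varepsilon_K^{8/5}K^{-6/5}$. Doubling the radii in a maximal disjoint family of such balls gives a cover of $N$ whose $h_+$-sum is at most $CK^2\mu'(N_K)$. So $\mathcal H^{h_+}(N)=0$. Outside countably many such sets the upper density is at least $u/4$, and the second density theorem applies.

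*Packing measure.* Let
$$L_k=\{x:V_{\mathcal T}(x,2^{-k-2})\le uh_-(2^{-k})\}.$$
For small $u$, Theorem 1.2 gives $\mathbf P(\rho\in L_k)\le Ck^{-3}$. By (4.3), $\sum_kk^{3/5}\mu'(L_k)<\infty$ almost surely.

Call a ball of radius $r$ *light* if its volume is at most $uh_-(r)$. If it is light and $2^{-k-1}<r\le2^{-k}$, then the concentric ball of radius $2^{-k-2}$ lies in $L_k$. By (4.1), that smaller ball has volume at least $ck^{-3/5}h_-(r)$.

So light balls contribute $o(1)$ to the $h_-$-sum of a packing as its mesh tends to zero. The other balls contribute at most $u^{-1}$ times their total volume. This proves $\mathcal P^{h_-}(A)\le C\mu(A)$ for compact $A$, and regularity extends it to Borel sets. ∎

## 5. Simple random walk estimates

Let $Y$ be the continuous-time walk on $\mathcal U$ with unit jump rate. Write $\Delta$ for its generator, $P_t$ for its semigroup, and $q_t$ for its density with respect to the degree measure. Let $\|\cdot\|$ be the $L^2$ norm for that measure, and let $\mathcal E(f)$ be the sum of $(f(x)-f(y))^2$ over the edges of $\mathcal U$. We write $\sigma_y$ for the hitting time of $y$.

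We have $|f(x)-f(y)|^2\le d(x,y)\mathcal E(f)$. Hence, for connected $A$ with $x\in A\subseteq B(x,r)$,
$$f(x)^2\le\frac2{|A|}\sum_{y\in A}f(y)^2+2r\,\mathcal E_A(f),\tag{5.1}$$
where $\mathcal E_A$ uses only the edges in $A$. The spectral theorem gives $\mathcal E(P_{t/2}f)\le\|f\|^2/t$. These facts imply the standard bounds
$$q_t(x,x)\le\frac2{V(x,r)}+\frac{2r}t,\qquad|q_t(x,y)-q_t(x,z)|^2\le\frac{d(y,z)\,q_t(x,x)}t.\tag{5.2}$$

Fix $y$ and $\alpha>0$, and root $\mathcal U$ at $y$. Set $u(z)=E_ze^{-\alpha\sigma_y}$. For $z\ne y$ with parent $z^-$, set $J(z)=u(z^-)-u(z)\ge0$. The equation $\Delta u=\alpha u$ becomes
$$J(z)=\alpha\deg(z)u(z)+\sum_{z'\text{ child of }z}J(z').\tag{5.3}$$

**Lemma 5.1.** *If $r>0$, $d(x,y)\ge2r$ and $\alpha rV(x,r)\ge1$, then $E_xe^{-\alpha\sigma_y}\le5/6$.*

*Proof.* Let $w$ be the ancestor of $x$ at distance $\lfloor r\rfloor$, and suppose that $u(w)>5/6$. By (5.3), $J$ increases towards the root, so $1-u(w)\ge rJ(w)$. Every $z\in B(x,r)$ is $w$ or a descendant of $w$, and $d(z,w)\le2r$. Hence
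$$u(z)\ge u(w)-2rJ(w)\ge3u(w)-2>1/2.$$
Then (5.3) gives $rJ(w)\ge\alpha rV(x,r)/2\ge1/2$, a contradiction. Thus $u(x)\le u(w)\le5/6$. ∎

**Proposition 5.2.** *On $G(m,M)$, suppose that $x\in\Lambda(e^Mm)$ and that $\gamma(x,y)$ meets exactly $n\ge M$ of the $m$-squares.*

*(a) For both $X$ and $Y$, we have $P_x(\sigma_y\le cnm^{13/4})\le e^{-cn}$.*

*(b) If $s(m)\ge1$, then for $Y$ we have $P_x(\sigma_y\le Cnm^{13/4})\ge e^{-Cn}$.*

*Proof.* (a) Take $\alpha=1/(sbm^2)\asymp m^{-13/4}$. Apply Lemma 5.1 between consecutive points $x_i$ of Corollary 2.3(b). The strong Markov property gives $u(x)\le(5/6)^{n/10}$. For $X$, the number $u(x)$ equals $E_x(1+\alpha)^{-\sigma_y}$. So for both walks $P_x(\sigma_y\le t)\le e^{\alpha t}u(x)$, and (a) follows.

(b) Take $\alpha=m^{-13/4}$, and let $A$ be the set of vertices within $d$-distance $10s$ of $\gamma(x,y)$. By (G1), at most $9n$ good squares meet $A$. Proposition 2.2 therefore shows that $A$ meets at most $18n$ squares and contains at most $Cnm^\kappa$ deep vertices.

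Fix $z\in\gamma(x,y)\setminus\{y\}$. By Dirichlet's principle, $J(z)/u(z)$ is the minimum of $\mathcal E(f)+\alpha\|f\|^2$ subject to $f(z)=1$, where both terms are computed on the subtree formed by $z$ and its descendants.

For $v$ in this subtree, let $v^*$ be the last deep vertex of $\gamma(z,v)$, or $z$ if there is none. Use the test function
$$f(v)=\big(1-d(z,v^*)/s\big)_+.$$
Since $d(v,v^*)\le2s+1$, it is supported in $B(z,4s)$. It changes only across edges leading down to deep vertices of that ball, and by at most $1/s$ across each. Any vertex belongs to at most $8s+1$ of these balls. Therefore
$$-\log u(x)\le\sum_z\frac{J(z)}{u(z)}\le(8s+1)\big(Cnm^\kappa s^{-2}+C\alpha nm^2\big)\le Cn.$$
Finally, $P_x(\sigma_y\le t)\ge u(x)-e^{-\alpha t}$. ∎

*Proof of the upper bound in Theorem 1.4.* Put $\Psi=(|x|^{13/4}/n)^{4/9}$. For $0<r\le n^{5/13}$, let $\theta$ be the quenched probability that $X$, started at $0$, hits $B(x,r)$ by time $n+1$. We claim that
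$$\mathbf E\theta\le Ce^{-c\Psi}.\tag{5.4}$$

We may assume that $\Psi$ is large. Let $m$ be the least power of $2$ with $m^{9/4}\ge An/|x|$, where $A$ is a large constant. Put $M=|x|/(4m)\asymp\Psi$. Let $y$ be the first vertex of $\gamma(0,x)$ outside $\Lambda(|x|/4)$. The path $\gamma(0,y)$ meets at least $M$ squares, and $Mm^{13/4}\ge An/4$. On $G(m,M)$, Proposition 5.2(a) therefore gives $P_0(\sigma_y\le n+1)\le e^{-cM}$.

By Corollary 2.4, $B(x,r)\subseteq\Lambda(x,|x|/2)$ outside an event of probability
$$C\exp(-c|x|^5/r^4)\le C\exp(-c\Psi^{45/13}).$$
When this inclusion holds, $y$ separates $0$ from the ball. This proves (5.4).

The spectral theorem gives $\mathcal E(\tilde p_n(0,\cdot))\le Cn^{-1}p_{2\lfloor n/2\rfloor}(0,0)$. Comparing $\tilde p_n(0,x)$ with its average over $B(x,r)$, we obtain
$$\tilde p_n(0,x)\le\frac\theta{V(x,r)}+C\Big(\frac rn\,p_{2\lfloor n/2\rfloor}(0,0)\Big)^{1/2}.$$
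Theorem 1.2 gives $\mathbf EV(x,r)^{-2}\le Cr^{-16/5}$, a bound which is trivial for $r<1$. Also $\mathbf Ep_{2\lfloor n/2\rfloor}(0,0)\le Cn^{-8/13}$ by [BM11, Theorem 4.4]. By Cauchy–Schwarz and (5.4),
$$\mathbf E\tilde p_n(0,x)\le Cr^{-8/5}e^{-c\Psi}+Cr^{1/2}n^{-21/26}.$$
Choose $r=n^{5/13}e^{-\eta\Psi}$ with $\eta$ a small constant. ∎

We also need an on-diagonal lower bound.

**Lemma 5.3.** *Let $k,r$ be positive integers and $R=4kr$. Suppose that $V(z,r)\ge v$ for all $z\in B(x,R)$, and that $V(x,R)\le(6/5)^kv/6$. Then $q_{2rv}(x,x)\ge1/(8V(x,R))$.*

*Proof.* Root $\mathcal U$ at $x$. Consider the vertices $y$ at distance $2kr$ that have a descendant $y'$ with $d(y,y')=r$. The balls $B(y',r)$, one for each $y$, are disjoint subsets of $B(x,R)$. So there are at most $V(x,R)/v$ such vertices.

Applying Lemma 5.1 $k$ times with $\alpha=1/(rv)$ gives $P_x(\sigma_y\le rv)\le e(5/6)^k$. Thus, with probability at least $1/2$, we have $d(x,Y_{rv})<(2k+1)r$. The set of such positions has degree measure at most $2V(x,R)$. Cauchy–Schwarz completes the proof. ∎

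## 6. Trees with a small return probability

Large volume alone would suggest the power $-2/13$ in Theorem 1.3(b). A stronger effect occurs when thin channels, carrying little mass, distribute the walk among many distant regions. We now construct such trees.

Fix an integer $J\ge40$, and let $D$ be an integer that is sufficiently large in terms of $J$. Exponents written $O(1)$ are bounded independently of $J$.

**Proposition 6.1.** *There is an absolute constant $C_*$ with the following property. For an integer $w\ge1$, put*
$$h=wD^{J+20},\qquad L=(4D)^Jh,\qquad t=D^{C_*}L^2w^\kappa.$$
*There is an increasing event $E$, depending only on edges in $\Lambda(2L)\setminus\Lambda(w)$, such that $\mathbf P(E)\ge\exp(-D^{2J+O(1)})$ and*
$$\mathbf P\big(t^{8/13}q_{2t}(0,0)\le D^{-20J/13+O(1)}\,\big|\,E\big)\to1$$
*as $D\to\infty$, uniformly in $w$.*

*Proof.* **Step 1: the construction.** Put $L_j=(4D)^{-j}L$ and $o=(0,10w)$. The *cell* of generation $0$ is $o+[0,L]^2$. In a cell of generation $j<J$, take coordinates with origin at its lower left corner and unit $L_{j+1}$. For $0\le p,q<D$, the cell has:

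- a *spine* $\{0\}\times[0,4D-3]$;
- *teeth* $[0,4D-2]\times\{4q+1\}$;
- *stalks* $\{4p+2\}\times[4q+1,4q+2]$;
- *children* $[4p+2,4p+3]\times[4q+2,4q+3]$, which are cells of generation $j+1$.

The spines, teeth and stalks form a tree in a grid of mesh $h$, rooted at $o$. The tops of the stalks of generation $J-1$ are its *leaves*. There are $n=D^{2J}$ of them.

In generation $j$, give spines and teeth width $w_j=D^jw$, and give stalks width $D^{16}w_j$. Tubes around disjoint segments are then disjoint. Start with a seed of size $w$ at $o$. Treating parents before children, apply Lemma 3.1(b) to each segment, from its outer end to its inner end. Each branch ends on the branch of its parent segment, or on the seed.

Call the union of the spine and tooth branches of a cell its *comb*, including the seed in generation $0$. Put $R_j=L_{j+1}(D^{16}w_j)^{1/4}$, so that $R_{j+1}=D^{-3/4}R_j/4$. The length bounds of Lemma 3.1 give the following in generation $j$.

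- The comb has $d$-diameter at most $CD^{-3}R_j$.
- Each stalk branch has length at most $CR_j$.
- Each subpath of a stalk branch whose ends are at least $L_{j+1}/4$ apart has length at least $cR_j$.

We next surround this tree by a wall. Put $u_j=D^{18}w_j$. For $i=1,2,3$, let $\Omega_i\subseteq\mathbb R^2$ be the union over $j$ of the $iu_j$-neighbourhoods, in the supremum norm, of the segments of generation $j$. Since $u_j\le h/D^3$, the boundary $\partial\Omega_2$ is a simple closed polygon. Thicken each of its sides of generation $j$ by $w_j$. This gives an annular strip in $\Omega_3\setminus\Omega_1$ that surrounds $\Omega_1$.

Fix a leaf $z_0$ and write $u=u_{J-1}$. Run a random walk from $z_0+(u,2u)$. Require it to follow the strip the long way round to $z_0+(-u,2u)$, and then to follow the segment to $z_0$ until it hits the existing tree. The proof of Lemma 3.1(a) applies, with the changes of width costing at most a factor $CD$ in the exponent. The loop erasure is the *wall*. By planarity:

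**(W)** A lattice path that starts in $\Omega_1$, and avoids both the wall and $\Lambda(z_0,4u)$, remains in $\Omega_3$.

Let $\mathcal F$ be the family of trees that a successful construction can produce. Let $E$ be the event that $\mathcal U$ contains one of them. This event is increasing and depends only on the stated edges. The events $\{F\subseteq\mathcal U\}$, $F\in\mathcal F$, are disjoint, since $F$ is the subtree spanned by a fixed set of vertices. Moreover,
$$-\log\mathbf P(E)\le C\sum_{j<J}D^{2j+2}L_j/w_j\le D^{2J+O(1)}.$$

For a leaf $z$, let $z'$ be the first vertex of its stalk branch, counted from the base, that lies in $\Lambda(z,h/2)$. Let $Z'$ be the set of these vertices, and let $\mathcal D$ be the component of $o$ in $\mathcal U\setminus Z'$. For $v\in F$, the *bush* at $v$ is the component of $v$ after the edges of $F$ are deleted from $\mathcal U$.

**Step 2: three likely events.** Let $B_z$ be the ball of radius $h^\kappa$ about a leaf $z$ in the restriction of $\mathcal U$ to $\Lambda(z,h/3)$. Put $\zeta_z=h^2/|B_z|\ge1$. Given $E$, the following hold with probability tending to one.

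(i) The origin lies in a bush attached to the comb of generation $0$.

(ii) If $v\in\mathcal D$ lies on a branch of generation $j$, its bush is contained in $\Lambda(v,D^{20}w_j)$ and has $d$-radius at most $D^{O(1)}w_j^\kappa$.

(iii) $\sum_z\zeta_z\le D^{O(1)}n$.

For (i), Beurling's estimate shows that a walk from $0$ hits $F$ before leaving $\Lambda(Dw)$ with probability $1-O(D^{-1/2})$. Only the first comb meets that box.

For (ii), put $m=D^{19}w_j$, and let $v$ be any vertex in a tube of generation $j$. Since $Dm\le h/D$, the set $\Omega_3\cap\Lambda(v,Dm)$ lies in the union of a horizontal and a vertical strip of width $6m$. Corollary 2.3(a), with $M=D$, bounds the length of any path of $\mathcal U$ in this set by $CDm^\kappa$. On the other hand, Corollary 2.4, with $M=D^{1/2}$, shows that a path from $v$ to the boundary of $\Lambda(v,Dm)$ has length at least $cD^{9/8}m^\kappa$.

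Both bounds hold for all $v$ and $j$ simultaneously, outside an event of probability $CJ\exp(-D^{1/2})$. By (3.1), the same is true conditionally on $F\subseteq\mathcal U$ for paths edge-disjoint from $F$. By (W), a path in the bush at $v\in F\cap\mathcal D$ stays in $\Omega_3$ while it is in $\Lambda(v,Dm)$. For large $D$ it therefore cannot reach the boundary of that box. This proves (ii).

For (iii), Corollary 2.4 with $r=ch^\kappa M^{-1/4}$ gives $\mathbf P(\zeta_z>CM)\le Ce^{-M}$. The $\zeta_z$ are decreasing functions of disjoint edge sets, so (F2) gives $\mathbf E\exp(c\sum\zeta_z)\le C^n$. With a suitable absolute exponent in (iii), its failure probability is $o(\mathbf P(E))$.

For the rest of the proof we assume $E$ and (i)–(iii).

**Step 3: the hitting distribution.** Let $\sigma$ be the hitting time of $Z'$, and put $\nu(z)=P_0(Y_\sigma=z')$. This is the current arriving at $z'$ when a unit current flows from $0$ to the grounded set $Z'$. For a cell $S$, let $I(S)$ be the sum of $\nu(z)$ over its leaves.

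Let $S$ have generation $j<J$. Consider the subtree starting with any one of its stalks. Its resistance from the base of that stalk to $Z'$ lies between $cR_j$ and $CR_j$. Some stalk carries current at most $I(S)/D^2$, so the potential at its base is at most $CR_jI(S)/D^2$. The potential varies over the comb by at most $CD^{-3}R_jI(S)$. Hence every stalk carries current at most $CI(S)/D^2$. Iterating gives
$$\nu(z)\le C^J/n.\tag{6.1}$$

**Step 4: the hitting time.** For a cell $S$ of generation $j<J$, let $A_S$ be the part of $\mathcal D$ formed by its comb, its stalks and their bushes. By (ii), $|A_S|\le D^{O(1)}L_jw_j$. Also, each point of $A_S$ is within $d$-distance $D^{O(1)}R_j$ of $z'$ for some leaf $z$ of $S$.

For $x\in\mathcal D$, let $g(x,\cdot)$ be the potential of the unit current from $x$ to $Z'$, and let $I_x(S)$ be the current absorbed at the leaves of $S$. We always have $g(x,\cdot)\le D^{O(1)}R_j$ on $A_S$. Unless $x$ belongs to $A_S$ or to the corresponding set for a descendant of $S$, this improves to $D^{O(1)}R_jI_x(S)$. The exception concerns at most one cell per generation, and the $I_x(S)$ sum to one in each generation. Consequently
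$$E_x\sigma=\sum_yg(x,y)\deg y\le D^{O(1)}\sum_{j<J}R_jL_jw_j\le D^{O(1)}\sum_{j<J}L_j^2w_j^\kappa\le D^{O(1)}L^2w^\kappa.$$
Choose $C_*\ge0$ so that the last expression is at most $t/D$. The Markov property gives
$$P_0(\sigma>t/2)\le e^{-cD}.\tag{6.2}$$

**Step 5: the heat kernel.** The sets $B_z$ are disjoint. So are the paths $\gamma(z,z')$, and these have length at most $Ch^\kappa$. Thus (5.1) gives, for any $f$,
$$\sum_zf(z')^2/\zeta_z\le C\big(h^{-2}\|f\|^2+h^\kappa\mathcal E(f)\big).\tag{6.3}$$

Let $\|f\|=1$, and put $f^*=\sup_{t/2\le s\le t}|P_sf|$. Then
$$f^*\le|P_tf|+\int_{t/2}^t|\Delta P_sf|\,ds.$$
The spectral theorem gives $\|\Delta P_sf\|\le1/s$ and $\mathcal E(\Delta P_sf)\le C/s^3$. Since $J\ge40$, we have $h^{13/4}\le t$. Hence (6.3) and Minkowski's inequality yield $\sum_zf^*(z')^2/\zeta_z\le Ch^{-2}$. By (iii) and Cauchy–Schwarz,
$$\sum_zf^*(z')\le D^{O(1)}\sqrt n/h\le D^{O(1)}n/L.$$

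For $x\in\mathcal D$, it follows that
$$|P_{t/2}f(x)|\le\max_zf^*(z')+\big(D^{O(1)}R_0/t\big)^{1/2}\le D^{O(J)}/L.$$
Stop the walk at $\sigma\wedge(t/2)$, and use (6.1) and (6.2):
$$|P_tf(0)|\le\sum_z\nu(z)f^*(z')+e^{-cD}D^{O(J)}/L\le D^{O(1)}/L.$$
Taking the supremum over $f$ gives $q_{2t}(0,0)\le D^{O(1)}L^{-2}$. Therefore
$$t^{8/13}q_{2t}(0,0)\le D^{O(1)}(w/L)^{10/13}\le D^{-20J/13+O(1)}.\qquad∎$$

## 7. Heat kernel bounds for the scaling limit

We use the coupling of Section 4. The next lemma is the local limit argument of [CH].

**Lemma 7.1.** *If $x_\delta\to x$, $y_\delta\to y$ and $t>0$, then $2\delta^{-2}q_{\delta^{-13/4}t}(x_\delta,y_\delta)\to p_t^{\mathcal T}(x,y)$.*

*Proof.* The rescaled degree measures converge to $2\mu$, as one sees by assigning each edge to its endpoint further from the root.

By [Cr18, Theorem 1.2 and Section 7], convergence of rooted resistance metric measure spaces implies convergence of the associated processes. The one additional condition is that the resistance to the complement of a ball diverges, on letting first $\delta\to0$ and then the radius tend to infinity. It holds here because $\mathcal T$ is locally compact and one-ended [BCK17, Theorem 1.3(a)]: all sufficiently long paths from $x$ share an initial segment of any prescribed length.

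So the laws of the rescaled walks at time $t$ converge weakly. By (5.2), their densities are locally bounded and equicontinuous, and the claim follows. ∎

Consequently, (5.2) holds on $\mathcal T$ up to constants. Lemma 5.3 also passes to the limit, in the following form. If $V_{\mathcal T}(z,r)\ge v$ for all $z\in B_{\mathcal T}(x,10kr)$, and $V_{\mathcal T}(x,10kr)\le(6/5)^kv/14$, then
$$p^{\mathcal T}_{2rv}(x,x)\ge\frac1{4V_{\mathcal T}(x,10kr)}.\tag{7.1}$$

*Proof of Theorem 1.3(a).* Write $\ell=\ell_1(r)$ for the uniform statement and $\ell=\ell_2(r)$ for the statement at the root. Let $v=cr^{8/5}\ell^{-3/5}$ be the lower bound in (4.1), and choose $r$ so that $t=2rv$. Then
$$v\asymp t^{8/13}\ell^{-3/13}.$$
The upper bounds follow from (5.2), which gives $p_t^{\mathcal T}(x,x)\le C/v$.

For fixed $k$, Theorem 1.1(a) provides, for every small $r$, a point $x\in B_{\mathcal T}(\rho,R)$ with $V_{\mathcal T}(x,10kr)\le Ck^{8/5}v$. By Theorem 1.1(b), the root has this property along a sequence $r\to0$. If $k$ is a large constant, (7.1) applies and gives $p_t^{\mathcal T}(x,x)\ge c/v$. ∎

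*Proof of Theorem 1.3(b).* With the same notation, (4.1) gives $V_{\mathcal T}(x,10kr)\le Ck^{8/5}\ell v$ for $k=\lceil C\log\ell\rceil$. For this $k$, (7.1) yields
$$H_t(x)\ge c\,\ell^{-10/13}(\log\ell)^{-8/5}.$$
So both lower limits are at least $-10/13$.

For the reverse inequalities, fix $J$ and let $K$ be a large power of $2$. Take $D=\lfloor(\frac12\log K)^{1/(2J+C)}\rfloor$, so that the event of Proposition 6.1 has probability at least $K^{-1/2}$. We use $K$ copies of it.

- For the root, take $w=2^{-k^2}/\delta$ with $K<k\le2K$. The rescaled times $\tau=2\delta^{13/4}t$ satisfy $\ell_2(\tau)\asymp\log K$.
- For the uniform statement, take $w=K^{-2}/\delta$ and translate by $(5kL,0)$, $1\le k\le K$. Now $\ell_1(\tau)\asymp\log K$. By (F3), all the centres lie in $B(0,\delta^{-\kappa}R/2)$ with probability tending to one.

In both cases the times $\tau$ do not depend on $\delta$, and the $K$ events are increasing and depend on disjoint edge sets. Let $N$ count those that occur. Then $\mathbf EN\ge K^{1/2}$, and $\operatorname{Var}N\le\mathbf EN$ by (F2). The expected number that occur without the accompanying heat kernel bound is $o(\mathbf EN)$. So at least one copy satisfies that bound, with probability tending to one as $K\to\infty$, uniformly in small $\delta$.

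Let $\delta\to0$ using Lemma 7.1. Events whose probabilities tend to one almost surely occur infinitely often. Hence both lower limits are at most $(-20J/13+C)/(2J+C)$. Now let $J\to\infty$. ∎

*Proof of Theorem 1.3(c).* By Proposition 2.2 and Fatou's lemma, there almost surely exist $i_0$ and a subsequence of values of $\delta$ along which $G(2^{-i}/\delta,i)$ holds for all $i\ge i_0$ with $2^{-i}\ge\delta$. We work along this subsequence.

Write $\Phi=\Phi_t(x,y)$, and take $x_\delta\to x$ and $y_\delta\to y$. Choose $i$ with $2^{-2i}\asymp t/d_{\mathcal T}(x,y)$, and put $m=2^{-i}/\delta$. Then
$$2^{i\kappa}d_{\mathcal T}(x,y)\asymp\Phi,\qquad 2^{-13i/4}\asymp t/\Phi.$$
For small $t$, uniformly in the admissible $x,y$, we have $i_0\le i\le\ell_1(t)$, and $x_\delta\in\Lambda(e^im)$ for small $\delta$.

Let $n$ be the number of $m$-squares met by $\gamma(x_\delta,y_\delta)$. Since $\Phi\ge C\ell_1(t)$, Corollary 2.3 gives $n\ge i$ and $n\asymp2^{i\kappa}d_{\mathcal T}(x,y)$. In particular, $n(\delta m)^{13/4}\asymp2^{-2i}d_{\mathcal T}(x,y)$. By adjusting the constant in the choice of $i$, we can therefore apply either part of Proposition 5.2 at time $\delta^{-13/4}t$.

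Since $q_t(y,y)$ decreases in $t$, we have $q_t(x,y)\ge P_x(\sigma_y\le t)q_t(y,y)$. Proposition 5.2(b), Lemma 7.1 and part (b) of the theorem thus give
$$p_t^{\mathcal T}(x,y)\ge e^{-C\Phi}p_t^{\mathcal T}(y,y)\ge e^{-C\Phi}.$$

For the upper bound, apply Proposition 5.2(a) with the midpoint of the path in place of $y$. For $r<d_{\mathcal T}(x,y)/2$, the limiting process lies in $B_{\mathcal T}(y,r)$ at time $t$ with probability at most $e^{-c\Phi}$. By (5.2),
$$p_t^{\mathcal T}(x,y)\le\frac{e^{-c\Phi}}{V_{\mathcal T}(y,r)}+C\Big(\frac{r\,p_t^{\mathcal T}(x,x)}t\Big)^{1/2}.$$
Take $r=e^{-c\Phi/4}$, which is admissible because $\Phi\ge C\ell_1(t)$ and $d_{\mathcal T}(x,y)\ge t^{5/13}$. For small $t$, (4.1) gives $V_{\mathcal T}(y,r)\ge r^2$, and part (a) gives $p_t^{\mathcal T}(x,x)\le1/t$. The right side is therefore at most
$$e^{-c\Phi/2}+Ct^{-1}e^{-c\Phi/8}\le e^{-c\Phi/16},$$
provided that the constant in the hypothesis $\Phi\ge C\ell_1(t)$ is large enough. ∎
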